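\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\BG}{\mathcal{B}\Gamma_n}
\newcommand{\A}{\widehat{A}}
\newcommand{\D}{\widehat{D}}

\begin{document}

\title[From the arc algebra to Roberts' bordered theory]{On the passage from Khovanov's arc algebra to Roberts' bordered theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Manion's theorem that Roberts' bordered Khovanov homology, with its pairing and invariance properties, can be recovered from modules over the arc algebra $H^n$. One induction gives the presentation of $H^n$. The presentation makes Roberts' algebra, with a twisted differential, into a bimodule, and tensoring with this bimodule gives the Type D structures, their invariance and the pairing formula. Invariance of the Type A structures follows from inclusions and projections of modules.
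\end{abstract}

\maketitle

\section{Introduction}

A vertical line meeting a link diagram in $2n$ points cuts it into a left tangle $T_2$ and a right tangle $T_1$. We compare two ways of rebuilding the Khovanov complex from these pieces. Khovanov \cite{Kh} uses complexes $[T_i]$ of projective modules over the arc algebra $H^n$. Roberts \cite{RD,RA} uses a Type A and a Type D structure over a differential bigraded algebra $\BG$, paired by the box tensor product of Lipshitz, Ozsv\'ath and Thurston \cite{LOT}. Manion \cite{M} showed how to construct the second theory from the first. Our purpose is to give a short proof of this result, by which we mean the seven theorems stated in the introduction of \cite{M}, over $\Z$ and with their gradings.

In Section~\ref{ArcSec} we prove the presentation of the arc algebra.

\begin{theorem}[Proposition~\ref{Presentation}]\label{IntroH}
The algebra $H^n$ is linear-quadratic, with defining relations \textup{(H1)--(H4)} below.
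\end{theorem}

The proof in \cite{M} is a rewriting procedure based on a lemma of P\'alv\"olgyi and Potechin about geodesics between noncrossing partitions. We borrow from the proof of that lemma the idea of isolating a singleton block, which for us is a short arc. Applied directly in the algebra, it treats all words at once and makes geodesics unnecessary. A different presentation, by the Ext-quiver, is derived in \cite{BDDHMS} from a presentation of the quasi-hereditary cover.

In Section~\ref{AlgSec} we turn to Manion's product algebra $\E = \B \odot m(\B^!)$.

\begin{theorem}[Proposition~\ref{Quotient}]\label{IntroAlg}
Roberts' algebra $\BG$ is the quotient of $\E$ by Manion's extra anticommutation relations.
\end{theorem}

Here $\B$ is the algebra given by the relations listed in \cite[\S 5.1]{M}. It is identified there with an algebra of matrix units, but the two differ when $n \geq 4$. Remark~\ref{TwoReadings} gives an example. It also explains that Theorem~\ref{IntroAlg} needs the listed relations, while the assertions about $\E$ in the next theorem hold for either choice.

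The main result is proved in Section~\ref{ModSec}. The condition $C_{module}$ of \cite{M} asks that the matrix entries of a differential be linear combinations of idempotents and generators of $H^n$. Tangle complexes satisfy it.

\begin{theorem}[Propositions~\ref{TypeA}, \ref{TypeD}, \ref{Pairing}, \ref{Agree} and \ref{Invariance}]\label{IntroMod}
Let $M$ and $N$ be finitely generated complexes of graded projective right and left $H^n$-modules, respectively, with $M$ satisfying $C_{module}$. The following hold both over $\E$ and over $\BG$.
\begin{enumerate}
\item There are a Type A structure $\A(M)$ and a Type D structure $\D(N)$.
\item $\A(M) \boxtimes \D(N)$ is isomorphic to $M \otimes_{H^n} N$ with its intrinsic grading negated. In particular, $\A([T_2]) \boxtimes \D([T_1]) \cong CKh(T_2T_1)$.
\item The homotopy types of $\A([T_2])$ and $\D([T_1])$ are unchanged by Reidemeister moves.
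\end{enumerate}
Over $\BG$, the structures $\A([T_2])$ and $\D([T_1])$ are those of Roberts.
\end{theorem}

This is slightly stronger than the statement in \cite{M}, where $N$ must also satisfy $C_{module}$, and where descent of $\A(M)$ to $\BG$ is proved only for tangles.

The proof rests on one observation. Theorem~\ref{IntroH}, which is a by-product in \cite{M}, gives a ring homomorphism $\rho \colon H^n \to \E$. The sum $\Lambda$ of the left-pointing generators commutes with $\rho$ and satisfies $d\Lambda + \Lambda^2 = 0$. Twisting the differential of $\E$ by $\Lambda$ therefore gives an $(\E,H^n)$-bimodule $K$, and we will see that
\[
\E \otimes \D(N) = K \otimes_{H^n} N, \qquad \A(M) \otimes_{\E} K = M.
\]
Pairing and Type D invariance follow formally. The element $\Lambda$ is a form of the usual twisting element of quadratic duality \cite{PP}, and $K$ takes over the role of Manion's Type DD bimodule.

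For Type A invariance we use the familiar cancellation of acyclic subcomplexes and quotients, following Bar-Natan \cite{BN}. The point is that it can be done with honest $\BG$-module maps. This replaces the explicit $\mathcal{A}_\infty$ morphisms and homotopies of \cite[\S\S 6.5--6.6]{M}, together with the proof that they descend to $\BG$.

Like \cite{M}, we assume Khovanov's theory \cite{Kh}. From \cite{M,RD,RA} we take only the definitions of the objects being compared. Our references to these three papers are to their arXiv versions.

\section{Conventions from bordered algebra}

\subsection{Modules, Type D structures and pairing}

Objects have an intrinsic and a homological grading, written in that order, and differentials have degree $(0,1)$. We write $|y|$ for the homological degree of $y$. As in \cite{M,RA}, all products, actions and tensor products obey the rule
\[
d(xy) = (-1)^{|y|}(dx)y + x\,dy.
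\]

Let $\mathcal{C}$ be a dg algebra, augmented over its idempotent ring $R \cong \Z^k$. A \emph{Type D structure} is a bigraded $R$-module $D$, free of finite rank over $\Z$, with a differential making $\mathcal{C} \otimes_R D$ a left dg module. It is recorded by the map $\delta(y) = d(1 \otimes y)$. Morphisms and homotopies of Type D structures are those of these dg modules.

Our \emph{Type A structures} are right dg modules $(A,m_1)$, considered up to $\mathcal{A}_\infty$ homotopy equivalence. For such $A$ the box tensor product is
\begin{equation}\label{Box}
A \boxtimes D = A \otimes_{\mathcal{C}} (\mathcal{C} \otimes_R D),
\end{equation}
that is, $A \otimes_R D$ with differential $z \otimes y \mapsto (-1)^{|y|} m_1z \otimes y + z\,\delta(y)$.

\subsection{A criterion for equivalence}

The next fact is standard over a field \cite{Ke}. We include the proof because we work over $\Z$.

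\begin{lemma}\label{Criterion}
A quasi-isomorphism $f$ between right dg modules that are free of finite rank over $\Z$ is an $\mathcal{A}_\infty$ homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\mathcal{C}_+$ be the augmentation ideal. The $\mathcal{A}_\infty$ morphisms and homotopies are the comodule chain maps and homotopies between the bar complexes $A \otimes_R T(\mathcal{C}_+)$, with $\mathcal{C}_+$ suspended. It therefore suffices to contract the bar complex of the cone of $f$ by a comodule map.

The cone is a bounded acyclic complex of projective $R$-modules, so it has an $R$-linear contraction. Extend this by the identity on $T(\mathcal{C}_+)$, with the Koszul sign, to a comodule map $\kappa$. The anticommutator of $\kappa$ with the bar differential is $1+\nu$, where $\nu$ lowers tensor length. Thus $1+\nu$ is an invertible comodule chain map, and $\kappa(1+\nu)^{-1}$ is a contraction.
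\end{proof}

\section{Generators and relations for the arc algebra}\label{ArcSec}

\subsection{The arc algebra}

Write $H = H^n$. The letters $a,b,c$ denote crossingless matchings of the points $1,\dots,2n$, and $W(a)b$ is the collection of circles formed by the mirror image of $a$ on the left and $b$ on the right. The group $1_aH1_b$ is a tensor product of copies of $\Z[X]/(X^2)$, one for each circle. Writing $+$ for $1$ and $-$ for $X$, we get a basis $\beta$ of $H$ consisting of labeled diagrams. The degree of such a diagram is $n - \#\{+\} + \#\{-\}$. Let $\I$ be the span of the idempotents $1_a$.

A \emph{bridge} on $a$ is an embedded path in the half-plane joining two different arcs of $a$ and otherwise missing $a$. Surgery along it gives a matching $b$, and surgery along the dual bridge on $b$ returns $a$. Up to isotopy the bridge is determined by $a$ and $b$. Let $G \subset \beta$ consist of the following elements:
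\begin{itemize}
\item for each such pair $(a,b)$, the all-plus labeling $s_{ab}$ of $W(a)b$;
\item for each $a$ and each arc $\alpha$ of $a$, the labeling $h_\alpha$ of $W(a)a$ whose only minus is on the circle through $\alpha$.
\end{itemize}
Multiplication by $h_\alpha$, on either side, multiplies the label of the circle through $\alpha$ by $X$. Multiplication by $s_{ab}$ is the saddle map: a merge multiplies two labels, and a split sends $1 \mapsto 1 \otimes X + X \otimes 1$ and $X \mapsto X \otimes X$. In particular, for $g \in G$ and $h \in \beta$, both $gh$ and $hg$ are sums of distinct elements of $\beta$.

Consider the path algebra whose vertices are the matchings and whose arrows are the elements of $G$. Let $x_i$ be the sum, over all $a$, of the $h_\alpha$ with $\alpha$ the arc of $a$ ending at $i$. The relations of \cite[\S 4.2]{M} can be written as follows.
\begin{itemize}
\item[(H1)] $s_{ab}s_{ba'} = s_{ac}s_{ca'}$, where $b \neq c$ arise from $a$ by surgery along two disjoint bridges, and $a'$ by surgery along both.
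\item[(H2)] $x_is_{ab} = s_{ab}x_i$.
\item[(H3)] $1_ax_ix_j = 1_ax_jx_i$ and $1_ax_i^2 = 0$.
\item[(H4)] $s_{ab}s_{ba} = h_\alpha + h_{\alpha'}$, where the bridge joins the arcs $\alpha,\alpha'$ of $a$.
\end{itemize}
They hold in $H$ by the multiplication rules just given.

\subsection{The presentation}

\begin{proposition}\label{Presentation}
Let $P^n$ be the quotient of the path algebra by \textup{(H1)--(H4)}. The natural map $P^n \to H^n$ is an isomorphism.
\end{proposition}

\begin{proof}
The $x_i$ are central in $P = P^n$, so $P$ is an algebra over $\Z[x] = \Z[x_1,\dots,x_{2n}]$. We claim that
\[
1_aP1_b = \Z[x]\,w_{ab}
\]
for some word $w_{ab}$ whose image in $H$ is the all-plus labeling of $W(a)b$.

This suffices. Indeed, $x_i^2=0$, and $x_i$ and $x_j$ act identically on $1_aP1_b$ when $i$ and $j$ are joined by an arc of $a$ or of $b$. So $\Z[x]$ acts through a tensor product $L$ of copies of $\Z[X]/(X^2)$, one for each circle of $W(a)b$. The map $L \to 1_aP1_b$, $f \mapsto fw_{ab}$, is onto, and its composite with $1_aP1_b \to 1_aH1_b$ is bijective. Hence both maps are bijective.

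We prove the claim by induction on $n$, the case $n=0$ being trivial. Fix $a$, and choose an arc $\alpha$ of $a$ joining neighboring points $i,i+1$. Inserting $\alpha$ close to the boundary defines a nonunital homomorphism $P^{n-1} \to P$. Call its image $P'$.

For each $b$ we define a matching $b^\circ$ containing $\alpha$ and an element $t_b \in 1_{b^\circ}P1_b$. If $\alpha \in b$, put $b^\circ = b$ and $t_b = 1_b$. Otherwise, let $\tau$ be the bridge on $b$ running alongside the boundary segment from $i$ to $i+1$, let $b^\circ$ be the result of surgery along $\tau$, and put $t_b = s_{b^\circ b}$. Then
\begin{equation}\label{Push}
t_b\,s_{bc} \in \Z[x]\,P'\,t_c
\end{equation}
for every generator $s_{bc}$, as we see from four cases.
\begin{itemize}
\item If $\alpha$ lies in both $b$ and $c$, then $t_bs_{bc} = s_{bc} \in P'$.
\item If $\alpha$ lies only in $b$, then $b = c^\circ$ and $t_bs_{bc} = t_c$.
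\item If $\alpha$ lies only in $c$, then $c = b^\circ$ and $t_bs_{bc} = s_{cb}s_{bc} \in \Z[x]1_c$ by (H4).
\item If $\alpha$ lies in neither, draw $\tau$ so close to the boundary that it misses the bridge $\gamma$ from $b$ to $c$. Then $\gamma$ and the dual of $\tau$ are disjoint bridges on $b^\circ$. They lead to $c^\circ$ and $b$ separately, and to $c$ together. So $t_bs_{bc} = s_{b^\circ c^\circ}t_c$ by (H1).
\end{itemize}
Start from $1_a = t_a$ and apply \eqref{Push} one letter at a time. With the inductive hypothesis, this gives
\[
1_aP1_b = \Z[x]\,(1_aP'1_{b^\circ})\,t_b = \Z[x]\,w_{ab^\circ}t_b,
\]
where $w_{ab^\circ}$ maps to the all-plus labeling of $W(a)b^\circ$. Either $t_b$ is an idempotent, or it merges the circle $W(\alpha)\alpha$ with another circle. In both cases all labels stay plus, so we may take $w_{ab} = w_{ab^\circ}t_b$.
\end{proof}

\section{The arc algebra and the bordered algebras}\label{AlgSec}

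\subsection{Paths of length at most two}

Let $Q$ be the following quiver with vertex set $\beta$. There is one \emph{right arrow} $h \to h'$ if $h'$ occurs in $hg$ for some $g \in G$, and one \emph{left arrow} $h \to h'$ if $h'$ occurs in some $gh$. We say that the arrow \emph{lifts} each such $g$. It is a \emph{bridge arrow} if $g$ is some $s_{ab}$, and a \emph{decoration arrow} otherwise. Right arrows have degree $(-\frac12\deg g,0)$ and left arrows have degree $(\frac12 \deg g,1)$. We compose paths from left to right and write $e_h$ for the idempotent at $h$. Two paths are \emph{parallel} if they have the same source and target.

A path of right arrows lifts a word $w$ in $G$ if it does so letter by letter. Since each $hg$ is a sum of distinct basis elements,
\begin{equation}\label{Count}
\#\{\text{right paths } h \to h' \text{ lifting } w\} = \text{the coefficient of } h' \text{ in } hw.
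\end{equation}
The algebra $\B$ is generated by the $e_h$ and the right arrows. Its four families of relations in \cite[\S 5.1]{M} amount to one rule.
\begin{itemize}
\item[(B1)] Parallel right paths are equal if they lift words on opposite sides of one of the relations (H1)--(H4).
\end{itemize}

A \emph{route} from $b$ to $b' \neq b$ is a word $s_{bc}s_{cb'}$. Call a route \emph{rigid} if there is no other route from $b$ to $b'$, and call its lifts rigid too. The next lemma serves to match our notation with the lists of relations in \cite{M,RA}. Its mirror image holds for left paths.

\begin{lemma}\label{Short}
\begin{enumerate}
\item Every route from $b$ to $b'$ equals the all-plus labeling of $W(b)b'$ in $H$. Any two such routes are the two sides of a relation \textup{(H1)}.
\item A route is rigid if its two bridges on the middle matching cross. Otherwise it comes from two disjoint bridges on $b$. There are then three routes if these bridges leave the same side of a common arc, and two routes if not.
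\item Rigid paths occur in no relation \textup{(B1)}. All other parallel right paths of length one or two are identified by \textup{(B1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
A surgery changes the number of circles by one, and $W(b)b'$ has $n$ circles only if $b'=b$. So both steps in $W(b)b \to W(b)c \to W(b)b'$ are merges, and the product is all-plus. Moreover, the arcs of $b$ that are not in $b'$ lie either in two pairs on two circles of $W(b)b'$, or in a triple on one circle.

In the first case a route must join each pair, in one order or the other. If the two bridges on $c$ are disjoint, both orders are possible and (H1) relates them. If they cross, surgery along one separates the arcs joined by the other, so only one order is possible.

In the second case the arcs common to $b$ and $b'$ do not separate the remaining six points, so we may take $n=3$. Two of the five matchings have all their arcs on a common region. Each of these is joined by a bridge to each of the other three matchings, and there are no other bridges. Assertions (1) and (2) can be read off from this graph.

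For (3), consider paths $h \to h'$ and put $k = \deg h' - \deg h$. If $k=1$ there is just one arrow. If $k=2$ and the right matchings differ, then all routes have equally many lifts by \eqref{Count}, and (1) applies. If $k=2$ and the matchings agree, then (H4) and \eqref{Count} identify each path with the decoration arrow. If $k=3$, the bridge is determined by $h$ and $h'$. Either the decoration changes a circle away from the saddle and there are two paths, or there are three paths, one for each circle involved in the saddle. These are identified by (H2). If $k=4$, two circles are changed in either order, and (H3) applies.
\end{proof}

\subsection{The product algebra}

In the path algebra $\Z Q$, let $\Lambda$ be the sum of all left arrows, and let $\Lambda_{dec}$ be the sum of the left decoration arrows. For $g \in G$, let $\rho(g)$ be the sum of the right arrows lifting $g$. Let $\rho(1_b)$ be the sum of the $e_h$ for which $h$ has right matching $b$.

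\begin{definition}\label{EDef}
The algebra $\E$ is the quotient of $\Z Q$ by (B1) and the following relations.
\begin{itemize}
\item[(B2)] $e_h\Lambda^2e_{h'} = 0$ if there is no left arrow $h \to h'$. Also, every rigid left path is zero.
\item[(B3)] Parallel paths $\ell r$ and $r'\ell'$ are equal, when $\ell,\ell'$ are left bridge arrows and $r,r'$ are right arrows.
\item[(B4)] $\Lambda_{dec}\,\rho(g) = \rho(g)\,\Lambda_{dec}$ for $g \in G$.
\end{itemize}
The differential is zero on idempotents and right arrows, and $d\ell = -e_h\Lambda^2e_{h'}$ for a left arrow $\ell \colon h \to h'$. In particular, $d\ell=0$ for bridge arrows.
\end{definition}

This is the algebra $\B \odot m(\B^!)$ of \cite[\S\S 5.2--5.3]{M}. Indeed, (B1) divides the right paths of length one or two into classes. The quadratic dual sets the sum of a class equal to zero if the class contains no arrow. If it contains an arrow, the differential of that arrow is minus the sum of the other members. By Lemma~\ref{Short}(3), mirroring these rules gives (B2) and our differential.

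Of the five families of mixed relations in \cite[\S 5.3]{M}, the first two are (B3). The other three are the components $e_h(\cdot)e_{h'}$ of (B4). These say that the left decoration arrow $\ell_C$ of a circle $C$ commutes with right arrows not involving $C$, and that
\[
\ell_{C'}r + \ell_{C''}r = r\ell_C, \qquad \ell_Cr = r\ell_{C'} + r\ell_{C''}
\]
for a right bridge merging $C',C''$ into $C$, or splitting $C$ into $C',C''$, respectively. Here each $r$ is the appropriate lift of the bridge.

\begin{proposition}\label{Key}
The differential on $\E$ is well-defined. The map $\rho$ extends to a unital ring homomorphism $H \to \E$, and for all $u \in H$ we have
\[
d\rho(u)=0, \qquad \Lambda\rho(u) = \rho(u)\Lambda, \qquad d\Lambda + \Lambda^2 = 0.
\]
\end{proposition}

\begin{proof}
Apply $\rho$ to one of (H1)--(H4) and take the component from $h$ to $h'$. By \eqref{Count} the two sides are sums of equally many paths, and by (B1) these paths are equal. So $\rho$ extends to $H$ by Proposition~\ref{Presentation}.

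Fix $g \in G$ and $s = s_{ab}$. The coefficient of $h'$ in $(sh)g = s(hg)$ counts the paths $h \to h'$ made of a left lift of $s$ followed by a right lift of $g$. It also counts those with the opposite order. By (B3) the two sums of paths agree. Summing over $s$ and adding (B4), we get $\Lambda\rho(g) = \rho(g)\Lambda$.

Finally, regard $d$ as a derivation of $\Z Q$. It squares to zero, since it sends each arrow to a sum of products of closed arrows. The defining ideal of $\E$ is generated by $\Phi = d\Lambda + \Lambda^2$, the commutators $[\Lambda,\rho(g)]$, and relations involving only closed arrows. It is preserved by $d$ because
\[
d\Phi = \Lambda\Phi - \Phi\Lambda, \qquad d[\Lambda,\rho(g)] = [\Phi,\rho(g)] - [\Lambda^2,\rho(g)]. \qedhere
\]
\end{proof}

\subsection{Roberts' quotient}

Consider one more family of relations, all of them closed under $d$.
\begin{itemize}
\item[(B5)] Suppose that $h$ and $h'$ have different left matchings. If, for each route between these matchings, we choose one left path $h \to h'$ lifting it, then the chosen paths sum to zero.
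\end{itemize}

\begin{proposition}\label{Quotient}
The quotient of $\E$ by \textup{(B5)} is $\BG$. The only instances of \textup{(B5)} that are not among the relations \textup{(B2)} occur when there are two routes, with lifts $p_1,p_2$ and $q_1,q_2$ respectively. They are Manion's extra relations $p_i+q_j=0$.
\end{proposition}

\begin{proof}
Roberts' algebra \cite[\S\S 2.2--2.3]{RA} has the same quiver, bigrading and differential. We sort his relations by the arrows they involve, taking the signs as in \cite[\S 5.3]{M} and using Lemma~\ref{Short}.
\begin{itemize}
\item Those with only right arrows are (B1).
\item Those with a left bridge arrow and a right arrow are (B3).
\item Those with a left decoration arrow and a right arrow are (B4).
\item Those with two left arrows, at least one a decoration arrow, are the two- and three-term sums in (B2).
\item Those with two left bridge arrows are the vanishing relation for crossing bridges, anticommutation, and the three-term relation. These are (B5) for one, two and three routes.
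\end{itemize}

If there is only one route, or if each route has one lift, then (B5) is part of (B2). A route has several parallel lifts only when its first step splits a circle and its second step merges the two pieces, and then it has two. Unless the route is rigid, it then comes from two disjoint chords of one circle with alternating endpoints. Such chords lie on opposite sides of the circle, so there are two routes by Lemma~\ref{Short}(2). The four lifts form a tetrahedron in the language of \cite[\S 5.2]{M}, and (B5) gives the relations imposed there.
\end{proof}

\begin{remark}\label{TwoReadings}
In \cite[\S 5.1]{M}, the relations (B1) are asserted to present an algebra of matrix units acting on $H$, in which all parallel right paths are equal. This fails for $n \geq 4$. Take the left matching $\{14,23,58,67\}$ and the rigid route
\[
\{16,25,34,78\} \to \{12,34,56,78\} \to \{12,38,47,56\}.
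\]
It splits a circle and merges the pieces, so it has two lifts from the label $+$ to the label $-$. Neither (B1) nor Roberts' relations identify them. This is why we define $\B$ by the listed relations.

Using all linear-quadratic relations of the matrix algebra instead would change Definition~\ref{EDef} in two ways. Parallel rigid right paths would become equal, and the second sentence of (B2) would be dropped. Proposition~\ref{Key} and all results about $\E$ below hold for this variant with the same proofs. We do not need, and do not prove, that the matrix algebra is linear-quadratic.
\end{remark}

\section{Khovanov's complexes and Roberts' structures}\label{ModSec}

\subsection{Preliminaries}

Finitely generated graded projective $H$-modules are sums of shifts of the modules $1_aH$, or $H1_a$ on the other side \cite[\S 2.5]{Kh}. So we may write our complexes as $M = U \otimes_\I H$ and $N = H \otimes_\I Y$, where $U$ and $Y$ are bigraded $\I$-modules, free of finite rank over $\Z$. We regard $U$ and $Y$ as part of the data. The condition $C_{module}$ on $M$ says that
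\begin{equation}\label{Linear}
d(u \otimes h) = D_0u \otimes h + \sum_{g \in G} D_gu \otimes gh,
\end{equation}
where $D_0$ is $\I$-linear and $D_g \colon U1_a \to U1_{a'}$ for $g \in 1_{a'}H1_a$.

For a tangle complex, $U$ or $Y$ has a basis of resolutions with labels on the free circles, and $d$ is the signed sum of saddles. The sign for changing a crossing is $-1$ to the number of earlier $1$-smoothings. A saddle joining two arcs has coefficient $\pm s_{ab}$. Any other saddle involves a free circle and has coefficients $\pm 1_a$ or $\pm h_\alpha$. Thus $C_{module}$ holds. We divide Khovanov's grading shift evenly between the two sides, so that a generator has intrinsic degree
\[
-\bigl(\#\{+\} - \#\{-\} + \#\{1\text{-smoothings}\} + n_+ - 2n_-\bigr) - n/2,
\]
where $n_\pm$ count the positive and negative crossings.

We use two theorems of \cite{Kh}. First, Reidemeister moves preserve $[T]$ up to homotopy equivalence of complexes of graded $H$-modules. Second, $[T_2] \otimes_H [T_1]$ is $CKh(T_2T_1)$ with the intrinsic grading negated. By \eqref{Box} with $\mathcal{C}=H$, the second theorem is already the pairing formula over $H^n$ stated in \cite{M}.

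\subsection{The Type A structure}

Suppose that $M$ satisfies \eqref{Linear}. As in \cite[\S 6.2]{M}, let $\A(M)$ be the group $M$, with $u \otimes h$ placed in the idempotent $e_h$ and in degree $(-\deg u - \frac12\deg h, |u|)$. Put $m_1 = D_0 \otimes 1$. A right arrow $h \to h'$ sends $u \otimes h$ to $u \otimes h'$. A left arrow $h \to h'$ acts by the component $Me_h \to Me_{h'}$ of $d$. This defines a bigraded action of $\Z Q$, and
\begin{equation}\label{Recover}
z\rho(g) = zg, \qquad m_1z + z\Lambda = dz \qquad (z \in M,\ g \in G).
\end{equation}

\begin{proposition}\label{TypeA}
$\A(M)$ is a right dg module over $\E$, and it descends to $\BG$.
\end{proposition}

\begin{proof}
Parallel right paths act identically, which gives (B1). A left bridge arrow acts on $U$ by $D_g$, where $g$ depends only on the two left matchings. This gives (B3). The element $\Lambda_{dec}$ acts by the terms of \eqref{Linear} with $g = h_\alpha$. These commute with right multiplication by $H$, which gives (B4).

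Since $m_1$ preserves $h$ and $\Lambda$ raises its degree, the equation $d^2=0$ separates into
\[
m_1^2 = 0, \qquad m_1(z\Lambda) + (m_1z)\Lambda + z\Lambda^2 = 0.
\]
Take the component of the second equation from $h$ to $h'$. If there is no left arrow $h \to h'$, we get the first sentence of (B2). If there is such an arrow $\ell$, we get the Leibniz rule $m_1(z\ell) = -(m_1z)\ell + z\,d\ell$. Right arrows commute with $m_1$, so they too satisfy the Leibniz rule.

Finally, let $a' \neq a$ be joined to $a$ by a route, and let $u \in U1_a$. By Lemma~\ref{Short}(1), the coefficient of the all-plus labeling of $W(a')a$ in $d^2(u \otimes 1_a)$ is $\sum D_{g'}D_gu$, summed over the routes $g'g$ from $a'$ to $a$. So this sum vanishes. Each left path lifting $g'g$ acts on $U$ by $D_{g'}D_g$. This proves (B5), which includes the second sentence of (B2).
\end{proof}

\subsection{The Type D structure}

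Let $\mathcal{C}$ be either $\E$ or $\BG$, with idempotent ring $R$. Let $K = \bigoplus_h \mathcal{C}e_h$ be a copy of $\mathcal{C}$, regraded so that the generator $e_h$ has degree $(-\frac12\deg h,0)$. Let $H$ act on the right through $\rho$, and put
\[
\partial v = dv + v\Lambda.
\]
Then $\partial$ has degree $(0,1)$, and the action of $g$ lowers the intrinsic degree by $\deg g$. Accordingly, we negate the intrinsic gradings of $H$ and $N$ when tensoring with $K$.

\begin{proposition}\label{TypeD}
$K$ is a dg $(\mathcal{C},H)$-bimodule. For any $N$, there is a Type D structure $\D(N)$ with underlying group $N$ such that $\mathcal{C} \otimes_R \D(N) = K \otimes_H N$. Homotopy equivalent complexes give homotopy equivalent Type D structures.
\end{proposition}

\begin{proof}
The Leibniz rule for the left action is clear. By Proposition~\ref{Key}, $\partial$ is right $H$-linear and
\[
\partial^2v = \bigl(-(dv)\Lambda + v\,d\Lambda\bigr) + (dv)\Lambda + v\Lambda^2 = 0.
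\]
As a left module, $K \otimes_H N = K \otimes_\I Y$ is the direct sum of the modules $\mathcal{C}e_h \otimes 1_bY$, where $b$ is the right matching of $h$. This is $\mathcal{C} \otimes_R \D(N)$, if $h \otimes y \in N$ is given the idempotent $e_h$ and the degree $(-\deg y - \frac12\deg h,|y|)$. The last assertion holds because $K \otimes_H -$ preserves homotopy equivalences.
\end{proof}

Explicitly, if $dy = \sum_j c_j \otimes y_j$ with $c_j \in H$, then
\begin{equation}\label{Delta}
\delta(h \otimes y) = \sum_{j,h'} e_h\rho(c_j)e_{h'} \otimes (h' \otimes y_j) + (-1)^{|y|} \sum_{\text{left arrows } \ell \colon h \to h'} \ell \otimes (h' \otimes y).
\end{equation}
When $c_j$ is a multiple of an idempotent or a generator, $e_h\rho(c_j)e_{h'}$ is the coefficient of $h'$ in $hc_j$ times $e_h$ or the right arrow $h \to h'$, respectively. So for $N$ satisfying $C_{module}$, \eqref{Delta} is the operation of Manion's $\D(N)$, as written out in \cite[\S 6.3]{M}.

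\subsection{Pairing and comparison}

\begin{proposition}\label{Pairing}
Over $\E$ or $\BG$, the complex $\A(M) \boxtimes \D(N)$ is isomorphic to $M \otimes_H N$ with its intrinsic grading negated.
\end{proposition}

\begin{proof}
The map $z \mapsto z \otimes 1$ identifies the groups $M$ and $\A(M) \otimes_{\mathcal{C}} K$. On the latter, the differential is $z \mapsto m_1z + z\Lambda$ and $H$ acts through $\rho$. By \eqref{Recover}, these are the original differential and action on $M$. The intrinsic degree of $(u \otimes h) \otimes e_h$ is $-\deg u - \deg h$. Now \eqref{Box} gives
\[
\A(M) \boxtimes \D(N) = \A(M) \otimes_{\mathcal{C}} K \otimes_H N \cong M \otimes_H N. \qedhere
\]
\end{proof}

\begin{proposition}\label{Agree}
Over $\BG$, the structures $\A([T_2])$ and $\D([T_1])$ are Roberts' Type A and Type D structures.
\end{proposition}

\begin{proof}
We recall the definitions of \cite[\S\S 3--4]{RA} and \cite[\S\S 3, 5]{RD}, with signs normalized as in \cite{M}. Both structures are spanned by states. A state consists of a resolution, a matching in the opposite half-plane, and a label on every circle. Its idempotent is the element $h \in \beta$ obtained by erasing the free circles. Thus the states are our basis elements $u \otimes h$ and $h \otimes y$. Roberts' quantum grading counts the labels of $h$ with weight $\frac12$, so the bigradings agree.

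Roberts' Type A differential consists of the terms of the Khovanov differential that preserve $h$. A left generator $h \to h'$ acts by the terms that change $h$ to $h'$. A right generator replaces $h$ by $h'$ and leaves the resolution and the free circles alone. This is the definition of $\A([T_2])$.

His Type D operation takes each term of the Khovanov differential and tensors it with the idempotent or right generator that records its effect on $h$. It then adds, for each left generator $\ell \colon h \to h'$, the term $(-1)^{|y|}\ell \otimes (h' \otimes y)$. This is \eqref{Delta}.
\end{proof}

\subsection{Reidemeister moves}

\begin{proposition}\label{Invariance}
Over $\E$ or $\BG$, Reidemeister moves preserve $\D([T])$ up to homotopy equivalence for right tangles $T$, and preserve $\A([T])$ up to $\mathcal{A}_\infty$ homotopy equivalence for left tangles $T$.
\end{proposition}

\begin{proof}
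The Type D statement follows from Proposition~\ref{TypeD} and Khovanov's invariance theorem.

For Type A, call a map $U \otimes_\I H \to U' \otimes_\I H$ \emph{constant} if it has the form $f \otimes 1$. A constant chain map between complexes satisfying \eqref{Linear} commutes with the $e_h$, with the right arrows, and with every component of $d$. It is therefore a map of dg modules over $\E$ and over $\BG$. By Lemma~\ref{Criterion}, it suffices to join the two sides of a move by a zigzag of constant chain maps that are quasi-isomorphisms for $m_1$.

Reordering crossings changes $[T]$ by a constant isomorphism, given by signs, so we put the crossings of the move first. Modulo R2 moves, the only R3 move we need is $\sigma_1\sigma_2\sigma_1 \leftrightarrow \sigma_2\sigma_1\sigma_2$, with arbitrary orientations. Here the $0$-smoothing of the crossing $\sigma_i$ is the cup-cap tangle $E_i$, and its $1$-smoothing is the identity tangle $\mathbf{1}$.

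Let $T$ be a side of the move containing the monogon, bigon or triangle, and put $M = [T]$. Write $d = d'+d''$, where $d'$ changes the crossings of the move and $d''$ changes the others. Decompose $M$ according to the local resolution. Exactly one local resolution contains a small circle. Split its summand as $M_+ \oplus M_-$ according to the label of that circle. All these summands are preserved by $d''$. The merge and split formulas show two things.
\begin{itemize}
\item Each local edge leaving this resolution restricts to a constant isomorphism from $M_+$ onto its target.
\item At most one local edge enters this resolution, and its source is the summand $M_0$ of the all-zero local resolution. Its component $M_0 \to M_-$ is a constant isomorphism.
\end{itemize}

Put $S = M_+ \oplus d'M_+$ if there is a leaving edge, and $S=0$ otherwise. Let $F$ be the sum of all summands other than $M_0$ and $M_-$ if there is an entering edge, and put $F=M$ otherwise. Then $S \subset F \subset M$ are subcomplexes; for $S$ this uses $(d')^2=0$ and $d'd''=-d''d'$. Each is obtained by tensoring a direct summand of $U$ with $H$. Both $S$ and $M/F$ are zero or cones of constant isomorphisms, so they are acyclic for $m_1$. Hence
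\[
M \longleftarrow F \longrightarrow F/S
\]
is a zigzag of the required kind. It remains to identify $F/S$.

For R1, the complex $F/S$ is $M_-$ or $M_+$. For R2, it is the summand with one $1$-smoothing and no small circle. In each case it is the complex of the simpler diagram, with the grading shifts absorbed by the change in $n_\pm$. Its differential may be negated, which we correct by $z \mapsto (-1)^{|z|}z$.

For $\sigma_1\sigma_2\sigma_1$, the small circle occurs in the resolution $010$. The two leaving edges have opposite signs, and they end at $110$ and $011$, both of which are $E_1$. Dividing by $S$ identifies these two copies of $E_1$. So the local part of $F/S$ is
\[
E_2E_1 \oplus E_1E_2
\xrightarrow{\ \left(\begin{smallmatrix} -s & s \\ -s & s \end{smallmatrix}\right)\ }
E_1 \oplus E_2
\xrightarrow{\ \left(\begin{smallmatrix} s & -s \end{smallmatrix}\right)\ }
\mathbf{1},
\]
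where each $s$ is the saddle that replaces one letter $E_i$ by $\mathbf{1}$. The complex for $\sigma_2\sigma_1\sigma_2$ is obtained by exchanging the subscripts $1$ and $2$. It has the same summands, gradings and $d''$, and every local map has the opposite sign. Multiplication by $-1$ on $E_1 \oplus E_2$, and by $1$ elsewhere, is therefore a constant isomorphism between the two.
\end{proof}

\end{document}
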